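# THE COMPLEXITY OF MARKOV EQUIVALENCE FOR ANCESTRAL GRAPHS

Claude

*Autonomous unpublished manuscript*

Ali, Richardson and Spirtes showed that Markov equivalence of maximal ancestral graphs with $n$ vertices and $e$ edges can be decided in time $O(ne^4)$. Later work reduced this to $O(n^3)$. We give deterministic algorithms with running times $O(n^{9/4+\varepsilon})$ and $O(n+e^{4/3+\varepsilon})$. Without maximality, where the best worst-case bound was $O(n^4)$, we give a randomized algorithm with running time $O(n^3\log n)$. Reductions from triangle detection and formula satisfiability show that each of the three exponents is optimal under an existing hardness hypothesis.

**1. Introduction.** Ancestral graphs [17] describe the conditional independences that remain when some variables of a directed acyclic graph (DAG) are hidden and others are conditioned on. Two graphs describing the same independences are Markov equivalent. Since independence constraints cannot distinguish such graphs, recognizing them is a basic task in model search and in causal interpretation.

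Ali, Richardson and Spirtes [3] proved that two maximal ancestral graphs (MAGs) are equivalent exactly when they share their adjacencies and their "colliders with order." This gave a test in time $O(ne^4)$, preceded by an $O(n^5)$ conversion when the graphs are not maximal. Hu and Evans [11] improved the two bounds to $O(ne^2)$ and $O(n^2e)$. Wienöbst, Bannach and Liśkiewicz [22] then improved the first to $O(n^3)$.

We improve both bounds and give matching conditional lower bounds. Let $\omega\le 9/4$ denote the exponent of matrix multiplication [16].

- For MAGs, equivalence can be decided deterministically in time $O(n^{\omega+\varepsilon})$, and also in time $O(n+e^{4/3+\varepsilon})$. A family of bounds covers the intermediate densities. A smaller exponent at any density would carry over to a corresponding triangle detection problem.
- For arbitrary ancestral graphs, equivalence can be decided with high probability in time $O(n^3\log n)$, and deterministically in time $O(n^{25/8+\varepsilon})$. The same holds for DAGs with latent and selection variables. An exponent below 3, even for $e\le n$, would give an exponential improvement on exhaustive search for the satisfiability of Boolean formulas.

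Section 2 collects the definitions and earlier results that we use. Section 3 treats MAGs, Section 4 removes the maximality assumption and Section 5 proves the lower bounds. Related work is discussed in Section 6. Two derandomization lemmas are proved in the Appendix.

**2. Ancestral graphs.**

2.1. *Notation and terminology.* Graphs have vertex set $V=\{1,\dots,n\}$. Each pair of vertices carries at most one edge, which is undirected, directed or bi-directed. The *parents*, *children* and *spouses* of $v$ are the vertices $u$ with $u\to v$, $u\leftarrow v$ and $u\leftrightarrow v$. They form the sets $\mathrm{pa}(v)$, $\mathrm{ch}(v)$ and $\mathrm{sp}(v)$. We write $u\ast\!\!\to v$ if $u\in\mathrm{pa}(v)\cup\mathrm{sp}(v)$. The set $\Gamma(v)$ consists of $v$ and the vertices adjacent to it. The set $\mathrm{an}(X)$ of *ancestors* of $X$ consists of $X$ and all vertices with a directed path into $X$.

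A graph is *ancestral* if $u\ast\!\!\to v$ implies both that $v\notin\mathrm{an}(u)$ and that $v$ lies on no undirected edge.

A nonendpoint of a path is a *collider* if both incident edges of the path have arrowheads at it. On a *collider path*, all nonendpoints are colliders. A path $\langle a,b,c\rangle$ is *unshielded* if $a$ and $c$ are nonadjacent. Vertices $a,b\notin Z$ are *$m$-separated* by $Z$ if every path between them has a noncollider in $Z$ or a collider outside $\mathrm{an}(Z)$. Two graphs on $V$ are *Markov equivalent*, written $\mathcal G_1\sim\mathcal G_2$, if they have the same $m$-separations.

2.2. *Inducing paths and maximality.* An ancestral graph is *maximal* if every nonadjacent pair is $m$-separated by some set. An *inducing path* between $a$ and $b$ is a collider path all of whose vertices lie in $\mathrm{an}(\{a,b\})$.

PROPOSITION 2.1 ([17], Corollary 4.3 and Theorem 5.1). *In an ancestral graph $\mathcal G$, a nonadjacent pair is $m$-separated by some set if and only if no inducing path joins it. Adding $a\leftrightarrow b$ for each nonadjacent pair joined by an inducing path gives a MAG $\bar{\mathcal G}\sim\mathcal G$.*

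We also need the following standard observation.

LEMMA 2.2. *If $\langle a,v_1,\dots,v_k,b\rangle$, $k\ge1$, is an inducing path in an ancestral graph, then $k\ge2$, $v_1\in\mathrm{an}(b)$, $v_k\in\mathrm{an}(a)$, and every edge of the path is bi-directed.*

PROOF. The arrowheads at $v_1$ and $v_k$ give $v_1\notin\mathrm{an}(a)$ and $v_k\notin\mathrm{an}(b)$. The first three assertions follow. If $a\to v_1$, then $v_k\in\mathrm{an}(a)\subseteq\mathrm{an}(b)$, a contradiction. The last edge is symmetric, and every other edge joins two colliders. □

2.3. *Discriminating paths.* A path $\langle x,q_1,\dots,q_p,b,y\rangle$, $p\ge1$, is *discriminating for $b$* if $x$ and $y$ are nonadjacent and each $q_i$ is a collider on the path and a parent of $y$. A collider path is *minimal* if no proper subsequence with the same endpoints is a collider path.

PROPOSITION 2.3. *Let $\mathcal G_1$ and $\mathcal G_2$ be MAGs.*

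(a) ([19]; see [3], Theorem 4.1.) *They are equivalent if and only if they have the same adjacencies, they have the same unshielded colliders, and on each path that is discriminating for $b$ in both graphs, $b$ is a collider in both or in neither.*

(b) ([23]; see [3], Theorem 4.2.) *If they are equivalent, they have the same minimal collider paths.*

(c) ([3], Lemma 3.10.) *Suppose that they are equivalent, that $\langle x,q_1,\dots,q_p,b,y\rangle$ is discriminating in $\mathcal G_1$, and that every $q_i$ is a collider on this path in $\mathcal G_2$. Then every $q_i$ is a parent of $y$ in $\mathcal G_2$.*

2.4. *The model of computation.* We use a random access machine with words of $O(\log n)$ bits. Graphs are given by edge lists and, as in [3], are assumed to belong to the stated class. When there are two graphs, $e$ is the larger number of edges. Throughout, $\varepsilon>0$ is an arbitrarily small constant, logarithms are to base 2, and $\tilde O$ suppresses powers of $\log n$.

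Let $\omega(\alpha,\beta,\gamma)$ be the exponent for multiplying an $N^\alpha\times N^\beta$ rational matrix by an $N^\beta\times N^\gamma$ one. This function is symmetric and convex [12]. Put $\omega(\kappa)=\omega(1,\kappa,1)$, so that $\omega=\omega(1)$. Our matrices have integer entries of $\tilde O(1)$ bits, so arithmetic bounds are also time bounds. Extending [16], Uznański ([20], Corollary 1.2) proved

$$\omega(\kappa)\le 1+\kappa+\frac1{4\kappa}\qquad(\kappa\ge 1/2).\tag{2.1}$$

We use (2.1) only to give numerical values to our exponents.

LEMMA 2.4. *Fix $\kappa\in[0,1]$. If $d,r=O(N)$ and $dr=O(N^{1+\kappa})$, then an $O(N)\times d$ matrix can be multiplied by a $d\times r$ matrix in time $O(N^{\omega(\kappa)+\varepsilon})$.*

PROOF. After cutting the matrices into $O(1)$ blocks, we have at most $N$ rows, $d\le N^\beta$ and $r\le N^{1+\kappa-\beta}$ for some $\beta\in[\kappa,1]$. The point $(1,\beta,1+\kappa-\beta)$ lies on the segment from $(1,\kappa,1)$ to $(1,1,\kappa)$, so its exponent is at most $\omega(\kappa)$. Rounding the coordinates up to a sufficiently fine finite grid makes the bound uniform in $\beta$. □

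**3. Markov equivalence of maximal graphs.**

3.1. *Anchored arrowheads.* There may be of order $n^3$ colliders with order, so a subcubic algorithm cannot list them. We work with an invariant that has at most $2e$ elements.

DEFINITION 3.1. An ordered pair $(b,y)$ is *anchored* in a MAG $\mathcal G$ if there is a collider path $\langle x,q_1,\dots,q_p,b,y\rangle$, $p\ge0$, with $x\notin\Gamma(y)$ and every $q_i\in\mathrm{pa}(y)$. The set of anchored pairs is denoted $\mathfrak K(\mathcal G)$.

In particular, an anchored pair has $y\ast\!\!\to b$. The next result recasts the criterion of [22] in terms of an invariant of a single graph.

THEOREM 3.2. *Two MAGs $\mathcal G_1,\mathcal G_2$ are Markov equivalent if and only if they have the same adjacencies and $\mathfrak K(\mathcal G_1)=\mathfrak K(\mathcal G_2)$.*

PROOF. (*if*) We verify Proposition 2.3(a). If $\langle a,b,c\rangle$ is an unshielded collider in one graph, then $(b,a)$ and $(b,c)$ are anchored. Both arrowheads are therefore present in the other graph.

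Next let $\langle x,q_1,\dots,q_p,b,y\rangle$ be discriminating in both graphs, with $b$ a collider in, say, $\mathcal G_1$. Then $(b,y)$ is anchored, so $y\ast\!\!\to b$ in $\mathcal G_2$. In that graph we also have $b\ast\!\!\to q_p\to y$. Since $b\notin\mathrm{an}(y)$, the first of these edges is $b\leftrightarrow q_p$. Thus $b$ is a collider in $\mathcal G_2$.

(*only if*) The adjacencies agree by Proposition 2.3(a). Given $(b,y)\in\mathfrak K(\mathcal G_1)$, choose a shortest path $\boldsymbol\pi$ as in Definition 3.1. Suppose that a proper subsequence of $\boldsymbol\pi$ is a collider path from $x$ to $y$. Its penultimate vertex is not $x$, as $x\notin\Gamma(y)$. It is not one of the $q_i$ either, as $q_i\to y$. Hence it is $b$, contrary to the choice of $\boldsymbol\pi$.

So $\boldsymbol\pi$ is minimal. By Proposition 2.3(b), it is a collider path in $\mathcal G_2$, and by (c), every $q_i$ is a parent of $y$ there. Thus $\mathfrak K(\mathcal G_1)\subseteq\mathfrak K(\mathcal G_2)$, and the reverse inclusion is symmetric. □

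Our main result for MAGs is the following. Its proof is completed in Section 3.4.

THEOREM 3.3. *Fix $\kappa\in[0,1]$. The set $\mathfrak K(\mathcal G)$ can be computed, and Markov equivalence of two MAGs decided, deterministically in time*

(a) *$O(n^{\omega(\kappa)+\varepsilon})$, if $e=O(n^{1+\kappa})$;*

(b) *$O(n+e^{\theta+\varepsilon})$ for every $e$, where $\theta=\max\{1+2\kappa,\omega(\kappa)\}/(1+\kappa)$.*

*In particular, taking $\kappa=1$ in* (a) *and $\kappa=1/2$ in* (b) *gives $O(n^{9/4+\varepsilon})$ and $O(n+e^{4/3+\varepsilon})$.*

3.2. *Enclosed and exposed pairs.* Call an ordered pair $(v,y)$ of adjacent vertices *enclosed* if $\mathrm{pa}(v)\cup\mathrm{sp}(v)\subseteq\Gamma(y)$, and *exposed* otherwise. Let $H$ be the undirected graph formed by the bi-directed edges of $\mathcal G$, and let $H[W]$ be its subgraph induced by $W$. Define $D(y)$ to be the union of the components of $H[\mathrm{pa}(y)]$ that contain a vertex $q$ with $(q,y)$ exposed.

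LEMMA 3.4. *The pair $(b,y)$ is anchored if and only if $y\ast\!\!\to b$ and either $(b,y)$ is exposed or $b$ has a spouse in $D(y)$.*

PROOF. We may assume $y\ast\!\!\to b$. A path as in Definition 3.1 with $p=0$ exists exactly when $(b,y)$ is exposed. If there is one with $p\ge1$, then $(q_1,y)$ is exposed and $q_1\leftrightarrow\cdots\leftrightarrow q_p\leftrightarrow b$. Hence $q_p\in D(y)\cap\mathrm{sp}(b)$.

Conversely, a spouse in $D(y)$ yields $x\ast\!\!\to q_1\leftrightarrow\cdots\leftrightarrow q_p\leftrightarrow b$, where the $q_i$ are distinct parents of $y$ and $x\notin\Gamma(y)$. Since $b$ is adjacent to $y$ but is not a parent of $y$, all these vertices are distinct. Appending $y$ gives the required path. □

It will suffice to search among the spouses of $v$ when $(v,y)$ is enclosed. In that case all the spouses lie in $\Gamma(y)$, and the search can be expressed by inner products of length about $|\Gamma(y)|$.

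3.3. *Sums over adjacent vertices.* Isolated vertices play no role, so we delete them and renumber the others in time $O(n+e)$. For the rest of Section 3, therefore, $n\le2e$.

For each power of two $d\le2n$, let $Y_d=\{y: d/2<|\Gamma(y)|\le d\}$. Then

$$d\,|Y_d|\le 2(n+2e)\le 8e.\tag{3.1}$$

By Lemma A.1, we can find in time $\tilde O(e)$ colorings $\chi_d:V\to\{1,\dots,d\}$ such that all the sets

$$\Gamma_i(y)=\{u\in\Gamma(y):\chi_d(u)=i\},\qquad y\in Y_d,\quad 1\le i\le d,$$

have size $O(\log^3n)$.

LEMMA 3.5. *For each $v$, let $T_v$ be a set of vertices adjacent to $v$. For each $d$, $y\in Y_d$ and $i\le d$, let $g_{y,i}$ be an integer polynomial of degree $\tilde O(1)$ with coefficients of $\tilde O(1)$ bits. Then the numbers*

$$s(v,y)=\sum_{u\in T_v}g_{y,\chi_d(u)}(u)\qquad(y\in Y_d)\tag{3.2}$$

*can be computed for all adjacent pairs $(v,y)$ within either bound of Theorem 3.3.*

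PROOF. There are $O(\log n)$ values of $d$. Fix one and put $r=|Y_d|$. We have $s(v,y)=(PQ)_{vy}$, where

$$P_{v,(i,j)}=\sum_{u\in T_v,\ \chi_d(u)=i}u^j,\qquad Q_{(i,j),y}=\text{the coefficient of }t^j\text{ in }g_{y,i}(t).$$

Splitting by $j$ expresses $PQ$ as a sum of $\tilde O(1)$ products of inner dimension $d$. Row $v$ of $P$ can be built in time $\tilde O(d+\deg v)$. Bound (a) now follows from (3.1) and Lemma 2.4, with $N$ the number of vertices before deletion.

For (b), put $N=\lceil e^{1/(1+\kappa)}\rceil$ and $\Delta=N^\kappa$, so that $e\le N\Delta$. There are three cases.

(i) If $d>N$, then $r\le8\Delta$ by (3.1). Evaluating (3.2) term by term costs $\tilde O(r\sum_v\deg v)=\tilde O(e\Delta)$.

(ii) If $r>N$, then $d\le8\Delta$. Building $P$ and taking the at most $2e$ required inner products costs $\tilde O(ed)=\tilde O(e\Delta)$.

(iii) Suppose $d,r\le N$. For vertices $v$ of degree at most $\Delta$, evaluate (3.2) term by term. Each costs $\tilde O((\deg v)^2)$, for a total of $\tilde O(e\Delta)$. At most $2e/\Delta\le2N$ rows of $P$ remain. By Lemma 2.4, they can be built and multiplied by $Q$ in time $O(N^{\omega(\kappa)+\varepsilon})$.

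Since $e\Delta\le N^{1+2\kappa}$, this proves (b). □

COROLLARY 3.6. *Each of the following can be done within either bound of Theorem 3.3:*

(i) *determine which adjacent pairs are enclosed;*

(ii) *given sets $W_y\subseteq\Gamma(y)$, find for every enclosed pair $(v,y)$ an element of $\mathrm{sp}(v)\cap W_y$, or determine that there is none.*

PROOF. (i) Take $T_v=\mathrm{pa}(v)\cup\mathrm{sp}(v)$ and

$$g_{y,i}(t)=\prod_{z\in\Gamma_i(y)}(t-z)^2,$$

where an empty product is 1. The term of (3.2) indexed by $u$ is nonnegative, and it vanishes exactly when $u\in\Gamma(y)$. Thus $(v,y)$ is enclosed if and only if $s(v,y)=0$.

(ii) Take $T_v=\mathrm{sp}(v)$ and a prime $p$ with $n<p\le2n$. Given functions $f_y:\Gamma(y)\to\{0,\dots,n\}$, let $g_{y,i}$ interpolate $f_y$ on $\Gamma_i(y)$ modulo $p$. All these polynomials can be found in time $\tilde O(e)$. If $(v,y)$ is enclosed, then $T_v\subseteq\Gamma(y)$, and so

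$$s(v,y)\equiv\sum_{u\in\mathrm{sp}(v)}f_y(u)\pmod p.$$

For any $A\subseteq V$, the choice $f_y=\mathbf 1_{W_y\cap A}$ gives the sizes of all the sets $\mathrm{sp}(v)\cap W_y\cap A$. The choice $f_y(u)=u\mathbf 1_{W_y\cap A}(u)$ gives the element of each such set of size one. By Lemma A.2, $O(n^\varepsilon)$ choices of $A$ suffice to find an element of every nonempty set $\mathrm{sp}(v)\cap W_y$. This factor is absorbed by rescaling $\varepsilon$. □

3.4. *Computing the invariant.*

PROOF OF THEOREM 3.3. First classify all adjacent pairs by Corollary 3.6(i). We then compute all the sets $D(y)$ simultaneously.

For each $y$, maintain a partition of $\mathrm{pa}(y)$ into a *core*, which may be empty, and *ordinary blocks*. Initially the core consists of the parents $q$ with $(q,y)$ exposed, and the ordinary blocks are singletons. We merge parts only along edges of $H[\mathrm{pa}(y)]$, and anything merged with the core joins the core. Thus each ordinary block is connected, the core is contained in $D(y)$, and $(v,y)$ is enclosed whenever $v$ is in an ordinary block. Call an ordinary block *active* if an edge of $H[\mathrm{pa}(y)]$ leaves it.

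A round proceeds as follows. Label the core by 0 and each ordinary block by its least vertex. For each bit position $j$ and each $c\in\{0,1\}$, apply Corollary 3.6(ii) with

$$W_y=\{u\in\mathrm{pa}(y):\text{bit }j\text{ of the label of the part containing }u\text{ equals }c\}.$$

Different labels differ in some bit. These $O(\log n)$ calls therefore give each vertex of an ordinary block a spouse in another part, if it has one. Merge along the edges found. This takes time $\tilde O(e)$ in total over all $y$.

Every active block merges with the core or with another active block, so for each $y$ the number of active blocks at least halves. After $\lfloor\log n\rfloor+1$ rounds none remains. The core is then a union of components that contains all the initial core vertices, and hence equals $D(y)$.

One more call, with $W_y=D(y)$, determines $\mathfrak K(\mathcal G)$ by Lemma 3.4. Finally, the adjacencies and anchored pairs of two MAGs can be compared in time $O(n+e)$ by radix sorting, and Theorem 3.2 applies. □

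Lemma 3.4 also gives an algorithm without matrix multiplication. If the underlying undirected graph has arboricity $\alpha$, its triangles can be listed in time $O(n+\alpha e)$ [7]. Counting triangles on each edge identifies the enclosed pairs, and every other edge examined for $y$ forms a triangle with $y$. Equivalence can thus be decided in time $O(n+\alpha e)$, which is linear for planar graphs and for graphs of bounded treewidth.

**4. Markov equivalence without maximality.** By Proposition 2.1 and Theorem 3.3, it remains to construct $\bar{\mathcal G}$.

THEOREM 4.1. *For an ancestral graph $\mathcal G$, the MAG $\bar{\mathcal G}$ can be constructed*

(a) *in time $O(n^3\log n)$, with error probability at most $n^{-c}$ for any fixed $c$;*

(b) *deterministically in time $O(n^{\omega(2)+\varepsilon})$, which is $O(n^{25/8+\varepsilon})$.*

*The same bounds hold for deciding maximality and for deciding Markov equivalence of two ancestral graphs.*

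4.1. *Connectivity in unions of two sets.* A separate search for each pair $a,b$ may inspect of order $n^2$ edges. We avoid this by using the fact that $\mathrm{an}(\{a,b\})$ is the union of a set depending on $a$ alone and a set depending on $b$ alone.

LEMMA 4.2. *Given an undirected graph $H$ on $V$ and sets $A_1,\dots,A_n\subseteq V$, the components of all the graphs $H[A_a\cup A_b]$ can be computed within either bound of Theorem 4.1.*

PROOF. (a) Let $X_{ua}=\mathbf 1_{A_a}(u)$. For a pair $a,b$, put $W=A_a\cup A_b$ and $\rho(u)=X_{ua}+X_{ub}$. Thus $\rho$ takes values in $\{1,2\}$ on $W$ and vanishes elsewhere. For an antisymmetric matrix $F$ supported on the edges of $H$, and for $C\subseteq W$, define

$$F[C]=\sum_{v\in C}\rho(v)\bigl((FX)_{va}+(FX)_{vb}\bigr).$$

Once $FX$ is known, this number can be computed for any $a,b,C$ in time $O(|C|)$. On expanding it, the terms with both vertices in $C$ cancel, leaving

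$$F[C]=\sum_{v\in C}\ \sum_{u\in W\setminus C}\rho(v)\rho(u)F_{vu}.\tag{4.1}$$

Number the edges of $H$ by integers $\iota(vu)\le n^2$. For each of $R=O(\log n)$ rounds, draw the following antisymmetric matrices, specified by their entries on edges $vu$ with $v<u$. All random choices are independent.

- The matrix $F^*$ has uniformly random entries $\pm1$.
- For $0\le j\le\lceil\log(4n^4)\rceil$, let $E_j$ contain each edge with probability $2^{-j}$. On $E_j$, the matrices $F_j$ and $F'_j$ have entries $1$ and $\iota(vu)$, respectively. Elsewhere they vanish.

Multiply all $O(\log^2n)$ matrices by $X$. With Strassen's algorithm this takes time $o(n^3)$.

Now fix $a,b$, and partition $W$ into singleton blocks. In each round, using that round's matrices, process every block $C$ as follows. Compute $z=F^*[C]$. If $z\ne0$, find the least $j$ with $2^j\ge4z^2$; since $|z|\le n^2$, a precomputed table supplies it. If $F_j[C]\ne0$, check whether $F'_j[C]/F_j[C]$ is the number of an edge from $C$ to $W\setminus C$. If it is, say that $C$ *succeeds*. At the end of the round, merge blocks along the edges found. A round takes time $O(n)$, so the total time over all pairs is $O(n^3\log n)$. Every block is always connected.

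Call $C$ *active* if the number $m$ of edges from $C$ to $W\setminus C$ is positive, and condition on the earlier rounds. By (4.1), $z$ is a sum of $m$ independently signed terms with magnitudes in $\{1,2,4\}$. Hence $\sigma^2=\mathsf E z^2$ lies in $[m,16m]$, and $\mathsf Ez^4\le3\sigma^4$. The Paley–Zygmund and Markov inequalities give

$$\mathsf P(z^2\ge\sigma^2/2)\ge1/12,\qquad \mathsf P(z^2>24\sigma^2)\le1/24.$$

With probability at least $1/24$, therefore, $m/2\le z^2\le384m$, and so $2m\le2^j\le3072m$. Given such a $j$, the set $E_j$ contains exactly one of the $m$ edges with probability

$$m2^{-j}(1-2^{-j})^{m-1}\ge1/6144.$$

In that event $C$ succeeds, by (4.1). Thus an active block succeeds with probability at least $\gamma=1/(24\cdot6144)$.

A successful block merges with at least one other active block. So the number of active blocks falls by at least half the number of successes, and its expectation after $R$ rounds is at most $n(1-\gamma/2)^R$. Choose $R$ to make this at most $n^{-c-2}$. By a union bound, with probability at least $1-n^{-c}$ no pair $a,b$ has an active block left. The blocks are then the components.

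(b) Apply the merging procedure of Section 3.4, with empty cores, to the $n^2$ sets $A_a\cup A_b$. Each query of Lemma A.2 is now answered by multiplying the adjacency matrix of $H$ by two $n\times n^2$ matrices. Their columns are the relevant indicator vectors, and the same vectors weighted by vertex number. There are $\tilde O(n^\varepsilon)$ queries, and the remaining work is $\tilde O(n^{3+\varepsilon})$. Since $\omega(2)\ge3$, the bound follows. □

PROOF OF THEOREM 4.1. Compute the sets $A_a=\mathrm{an}(a)$ in time $O(n^3)$, and let $H$ consist of the bi-directed edges. By Lemma 2.2, nonadjacent vertices $a,b$ are joined by an inducing path exactly when they lie in one component of $H[A_a\cup A_b]$. Lemma 4.2 therefore gives $\bar{\mathcal G}$. The graph is maximal if and only if $\bar{\mathcal G}=\mathcal G$. Equivalence is decided by applying Theorem 3.3 to $\bar{\mathcal G}_1$ and $\bar{\mathcal G}_2$. □

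4.2. *Latent and selection variables.* Let the vertices of a DAG be partitioned into observed, latent and selection variables $O,L,S$. Its independence model on $O$, given $S$, is represented by the following MAG ([17], Section 4.2, Theorems 4.2 and 4.18). For $a,b\in O$, put $W=\mathrm{an}(\{a,b\}\cup S)$. The *moral graph* on $W$ joins two vertices if they lie in a common *family* $\{c\}\cup\mathrm{pa}(c)$ with $c\in W$. The MAG has an edge between $a$ and $b$ exactly when this moral graph has a path between them with all nonendpoints in $L$. The edge has a tail at $a$ exactly when $a\in\mathrm{an}(\{b\}\cup S)$.

COROLLARY 4.3. *With $n=|O\cup L\cup S|$, this MAG can be constructed within either bound of Theorem 4.1. Hence the same bounds hold for deciding whether two such DAGs induce the same independence model on $O$.*

PROOF. Let $A_a=\mathrm{an}(\{a\}\cup S)$, so that $W=A_a\cup A_b$. Let $H$ consist of the edges whose tails are in $L$, with directions ignored. We claim that $a$ and $b$ are adjacent in the MAG exactly when some component of $H[W]$ meets both $\{a\}\cup\mathrm{ch}(a)$ and $\{b\}\cup\mathrm{ch}(b)$.

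Given a moral path $a,l_1,\dots,l_k,b$ with all $l_i\in L$, let $c_0,\dots,c_k\in W$ index families containing its successive edges. Each $l_i$ is equal or adjacent in $H$ to both $c_{i-1}$ and $c_i$. So $c_0\in\{a\}\cup\mathrm{ch}(a)$ and $c_k\in\{b\}\cup\mathrm{ch}(b)$ lie in one component.

Conversely, let $c_0,\dots,c_k$ be a path in $H[W]$ between these two sets. The tail $l_i\in L$ of its $i$th edge belongs to the families of both $c_{i-1}$ and $c_i$. Consecutive terms of $a,l_1,\dots,l_k,b$ are therefore equal or adjacent in the moral graph, which proves the claim.

After Lemma 4.2 has been applied, the condition takes time $O(n)$ per pair. The edge marks are read from the sets $A_a$. □

**5. Lower bounds.** The reductions in this section are unconditional, and they use no undirected edges.

5.1. *Maximal graphs and triangles.*

THEOREM 5.1. *Let $F$ be a tripartite graph with nonempty parts $Q,B,Y$, having $\nu$ vertices and $f$ edges. In time $O(f+\nu|Y|)$ one can construct two MAGs, with $\nu+1$ vertices and $O(f+\nu|Y|)$ edges, that are Markov equivalent if and only if $F$ has no triangle.*

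PROOF. Add a vertex $x$. The letters $q,b,y$ range over $Q,B,Y$. Both graphs contain

- $x\to q$ for every $q$, and $y\leftrightarrow y'$ for all distinct $y,y'$;
- $q\leftrightarrow b$ whenever $qb\in F$;
- $q\to y$ if $qy\in F$, and $q\leftrightarrow y$ otherwise.

In $\mathcal G_1$, put $b\leftrightarrow y$ for all $b,y$. In $\mathcal G_2$, put $b\to y$ if $by\in F$, and $b\leftrightarrow y$ otherwise.

The vertex $x$ has no parents or spouses, and a directed path avoiding $x$ has at most one edge. Hence both graphs are ancestral. By Lemma 2.2, each endpoint of an inducing path between nonadjacent vertices has a proper ancestor other than $x$, and so lies in $Y$. As $Y$ is complete, both graphs are maximal.

If $q,b,y$ form a triangle in $F$, the path $\langle x,q,b,y\rangle$ anchors $(b,y)$ in $\mathcal G_1$, whereas $b\to y$ in $\mathcal G_2$. By Theorem 3.2, the graphs are not equivalent.

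Conversely, suppose they are not equivalent. They differ only in the marks at $b$ on edges $by\in F$. For such an edge, $\Gamma(b)\subseteq\Gamma(y)$, so the unshielded colliders agree. By Proposition 2.3(a), some path that is discriminating in both graphs ends in a triple that is a collider in only one. This triple has middle vertex $b\in B$ and contains an edge $by\in F$. Its first vertex is a parent of its last, and $y$ has no children, so $y$ is last. The first vertex is then a parent of $y$ in $\mathcal G_1$, and hence is some $q\in Q$ with $qy\in F$. Since $q$ is adjacent to $b$, we also have $qb\in F$, which gives a triangle. □

Take $|Q|,|B|\le N$, $|Y|\le N^\kappa$ and $f=O(N^{1+\kappa})$. Then $n=O(N)$ and $e=O(N^{1+\kappa})$, so an improvement of the exponent in Theorem 3.3 at any density transfers to this triangle problem. Two cases are the subject of existing hypotheses.

- For $\kappa=1$, a test in time $O(n^{\omega-\delta})$ with $\delta>0$ would refute the hypothesis that triangle detection requires time $N^{\omega-o(1)}$; see [10], Hypothesis A.1.
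- For $\kappa=1/2$, a test in time $O(n+e^{4/3-\delta})$ would refute the hypothesis that triangle detection with parts of sizes $N,N,\sqrt N$ and $N^{3/2}$ edges requires time $N^{2-o(1)}$; see [18] and [15], Section 6.

5.2. *General graphs and satisfiability.* A *formula* is built from variables using $\wedge$, $\vee$ and $\neg$. Its *size* is the number of occurrences of variables.

THEOREM 5.2. *Let $0<\delta\le1$, and suppose that Markov equivalence of ancestral graphs with $e\le n$ can be decided in time $O(n^{3-\delta})$. Then satisfiability of formulas with $k$ variables and size $m\ge k$ can be decided in time $O(2^{(1-\delta/3)k}m^3)$. The implication also holds for randomized algorithms with bounded error.*

PROOF. Let $\varphi$ be such a formula. After adding at most two unused variables, split the variables into three groups of $\lceil k/3\rceil$, and put $N=2^{\lceil k/3\rceil}$. Let $A$ and $B$ be the sets of assignments to the first and second groups. Define

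$$\psi(a,b)=\bigwedge_c\neg\varphi(a,b,c),$$

where $c$ ranges over assignments to the third group. Thus $\varphi$ is unsatisfiable exactly when $\psi$ is true throughout $A\times B$. Push the negations to the leaves, and replace constants by $\xi\vee\neg\xi$ or $\xi\wedge\neg\xi$ for a variable $\xi$ of the first group. The result has size $O(Nm)$.

Represent $\psi$ by a graph $M$ with terminals $s,t$. A literal is a path on three vertices, whose middle vertex is labeled by that literal. Conjunction is series composition and disjunction is parallel composition. By induction, $\psi(a,b)$ holds exactly when $M$ has a path from $s$ to $t$ on which all labels are true under $(a,b)$.

The vertices of $\mathcal G_1$ and $\mathcal G_2$ are those of $M$, the elements of $A\cup B$, a vertex $z_\lambda$ for each literal $\lambda$ of the first two groups, and two vertices $z_*,w$. Both graphs have the following edges, for all $a\in A$ and $b\in B$.

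1. Every edge of $M$ is bi-directed. In addition, $a\leftrightarrow s$, $t\leftrightarrow b$ and $a\leftrightarrow w$.
2. A vertex of $M$ labeled $\lambda$ is a parent of $z_\lambda$. Every unlabeled vertex of $M$ other than $s$ is a parent of $z_*$. Also, $z_*\to a$ and $s\to b$.
3. For $\lambda$ in the first group, $z_\lambda\to a$ if $a$ satisfies $\lambda$.
4. For $\lambda$ in the second group, $z_\lambda\leftrightarrow z_{\neg\lambda}$. Moreover, $z_\lambda\to b$ if $b$ satisfies $\lambda$, and $z_\lambda\leftrightarrow b$ otherwise.

Finally, for every $b$, put $w\leftrightarrow b$ in $\mathcal G_1$ and $w\to b$ in $\mathcal G_2$.

Directed edges run forward through three layers: $M\cup\{w\}$, the vertices $z$, and $A\cup B$. The proper descendants of $z_\lambda$ are its children, those of $s$ and $w$ lie in $B$, and those of $t$ lie in $A\cup\{z_*\}$. So no bi-directed edge joins a vertex to one of its descendants, and both graphs are ancestral.

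We next identify the edges added in $\bar{\mathcal G}_1$ and $\bar{\mathcal G}_2$. A vertex of $A\cup B$ has no children, so it cannot be a nonendpoint of an inducing path. All vertices adjacent to $w$ lie in $A\cup B$. By Lemma 2.2, therefore, an inducing path between nonadjacent vertices avoids $w$. Since $w$ has no parents, the ancestor relations among the other vertices are the same in both graphs. Thus the same edges are added to both, and none is added at $w$. We need two facts about them.

(i) Distinct $b,b'\in B$ become adjacent. Indeed, if $\lambda$ is true under $b'$ and false under $b$, then $\langle b,z_\lambda,z_{\neg\lambda},b'\rangle$ is an inducing path.

(ii) Vertices $a\in A$ and $b\in B$ become adjacent exactly when $\psi(a,b)$ holds. An inducing path between them is bi-directed and has no nonendpoint in $A\cup B\cup\{w\}$. It must therefore consist of $a\leftrightarrow s$, a path in $M$, and $t\leftrightarrow b$. Every unlabeled vertex of $M$ lies in $\mathrm{an}(\{a,b\})$, and a labeled vertex does so exactly when its label is true.

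If $\psi(a,b)$ fails for some $a,b$, then $\langle a,w,b\rangle$ is an unshielded collider in $\bar{\mathcal G}_1$ but not in $\bar{\mathcal G}_2$. The graphs are then not equivalent.

Suppose instead that $\psi$ always holds. The two MAGs differ only in the marks at $w$ on edges to $B$. By (i) and (ii), $\Gamma(w)\subseteq\Gamma(b)$ in these MAGs for every $b\in B$, so their unshielded colliders agree. No path is discriminating for $w$, because no vertex adjacent to $w$ has a child. By Proposition 2.3(a), the MAGs are equivalent.

Hence $\mathcal G_1\sim\mathcal G_2$ if and only if $\varphi$ is unsatisfiable. The construction takes time $O(Nm)$. After adding isolated vertices, we have $e\le n=O(Nm)$, and the result follows. □

Although the exponential time hypothesis for bounded clause width was refuted in 2026, the hypothesis relevant here remains open. No algorithm with running time $2^{(1-\delta)k}m^{O(1)}$ is known even for conjunctive normal forms of unbounded width; see [9] and [13], Section 1.2.

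**6. Related work and open questions.** The closest earlier result for MAGs is that of Wienöbst, Bannach and Liśkiewicz [22]. The reduction to the last edge of a discriminating path, and the use of bi-directed components among the parents of a vertex, come from their work. Theorem 3.2 and Lemma 3.4 are convenient forms of these ideas. Claassen and Bucur [8] obtained linear time for graphs of bounded degree. Without maximality, the closest result is the $O(n^2e)$ construction of Hu and Evans [11]. Theorem 4.1(a) improves on it once $e$ grows faster than $n\log n$, and Theorem 5.2 shows that its exponent was already conditionally optimal for $e\le n$.

Several algorithmic ingredients are borrowed. Nogler, Totschnig and Vassilevska Williams [14] compute the components of many induced subgraphs by merging rounds, bit labels and witnesses for matrix products. Their routine gives Lemma 4.2(b) and, together with Lemma 3.4, also yields the dense case of Theorem 3.3. The sparse bounds require in addition the restriction to enclosed pairs and the polynomial encoding of Section 3.3. Compressing a dimension by hashing and then splitting by degree follows the approach to sparse matrix multiplication in [1].

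Cancellation of internal edges in a linear sketch is due to Ahn, Guha and McGregor [2], and the size estimate by random signs is from [4]. The further ingredient in Lemma 4.2(a) is the weight $\rho(v)\rho(u)$, which lets sketches for $n$ sets serve all $n^2$ unions despite their overlaps. Lemma A.2 is a variant of the witness-finding methods of [5, 6].

Our improvements do not depend on the recent bound (2.1). With the earlier estimates of [21], the exponents $9/4$, $4/3$ and $25/8$ become $2.372$, $1.346$ and $3.251$. Theorem 4.1(a) needs only Strassen's algorithm. We have not attempted to make the constants practical.

Two questions remain. We do not know a deterministic $O(n^{3+\varepsilon})$ algorithm for general ancestral graphs. Nor do we know whether a faster algorithm for triangle detection alone would give an equally fast test for MAGs.

## APPENDIX

In both lemmas we may assume that $n$ exceeds a suitable constant.

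LEMMA A.1. *Let $d\le2n$ be a power of two. Suppose we are given at most $n$ subsets of $V$, each of size at most $d$, with total size $m$. In deterministic time $\tilde O(n+m)$ one can color $V$ with $d$ colors so that each set has $O(\log^3n)$ elements of each color.*

PROOF. Put $L=\lceil\log^3n\rceil$. We choose the bits of the colors in $\log d$ stages. At the start of a stage, cut each current color class of each set into pieces of size $L$ and a remainder of size less than $L$. There are at most $n^2$ pieces. Call a piece *bad* if more than $L/2+L/\log n$ of its elements receive the same new bit.

For independent uniform bits, Hoeffding's inequality bounds the probability that a given piece is bad by $2\exp(-2\log n)<n^{-2}$. The expected number of bad pieces is thus less than one. Fix the bits one vertex at a time, never increasing this conditional expectation. At the end no piece is bad. Each step affects only the pieces containing that vertex, and their conditional probabilities are binomial sums that can be computed exactly in time $\tilde O(1)$.

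A stage therefore takes time $\tilde O(n+m)$. It replaces a bound $s$ on the class sizes by $(1/2+1/\log n)s+L$. After $\log d$ stages the bound is $(1+2/\log n)^{\log d}+O(L)=O(L)$. □

LEMMA A.2. *Let $S_1,\dots,S_m\subseteq V$ be unknown sets, with $m\le n^3$. A query $A\subseteq V$ returns $|S_i\cap A|$ for every $i$, together with the element of $S_i\cap A$ whenever this size is one. An element of every nonempty $S_i$ can be found deterministically with $O(n^\varepsilon)$ queries and $O((m+n)n^\varepsilon)$ further time.*

PROOF. Fix an integer $k>4/\varepsilon$ and a prime $p\ge n^{1/k}$ with $p=O(n^{1/k})$. We may assume $\sqrt p\ge12k$. Identify the vertices with distinct polynomials of degree less than $k$ over $\mathbb Z_p$. Let $\mathcal A$ be the family of sets

$$\{u:(\alpha u(t)+\beta)\bmod p<j\},\qquad t,\alpha,\beta\in\mathbb Z_p,\quad1\le j\le p.$$

Fix $j$, put $\eta=j/p$, and choose $t,\alpha,\beta$ uniformly. Two distinct polynomials agree at fewer than $k$ points. So the resulting set $A$ contains a given vertex with probability $\eta$, and two given distinct vertices with probability at most $\eta^2+\eta k/p$.

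Say that $A$ *shrinks* a nonempty set $S$ if $1\le|S\cap A|\le\max\{1,|S|/\sqrt p\}$. Put $s=|S|$, $Z=|S\cap A|$ and $\mu=\mathsf EZ=\eta s$.

If $s\le p/(4k)$, choose the power of two $j$ for which $1/8<\mu\le1/4$. Then

$$\mathsf P(Z=1)\ge\mathsf EZ-\mathsf EZ(Z-1)\ge\mu(1-\mu-sk/p)\ge1/16.$$

If $s>p/(4k)$, choose $j=1$. Then $\mu>1/(4k)$ and $\mathsf EZ^2\le\mu+(k+1)\mu^2\le6k\mu^2$, so $\mathsf P(Z\ge1)\ge1/(6k)$. Also $\mathsf P(Z>12k\mu)\le1/(12k)$ and $12k\mu\le s/\sqrt p$. Thus $A$ shrinks $S$ with probability at least $1/(12k)$.

Now choose $j$ uniformly among the powers of two up to $p$. By averaging, for any collection of nonempty sets, some member of $\mathcal A$ shrinks at least a fraction $\gamma=\Omega(1/(k\log n))$ of them.

After an initial query $V$, the algorithm works in passes. A pass starts with $B=V$ and with $I$ the set of indices of nonempty sets for which no element is yet known. It performs the following step $2k$ times. Query $B\cap A$ for every $A\in\mathcal A$, and choose an $A$ that shrinks the greatest number of the sets $S_i\cap B$, $i\in I$. Keep only those indices in $I$, and replace $B$ by $B\cap A$.

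At least a fraction $\gamma^{2k}$ of the indices survive the pass. Since $p^k\ge n$, each surviving set $S_i\cap B$ is a singleton, whose element the queries have revealed. Hence $O(\gamma^{-2k}\log n)$ passes suffice. They use $\tilde O(p^4)=O(n^\varepsilon)$ queries in all, with $\tilde O(m+n)$ further work per query. □
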